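\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\def\Fp{{\mathbb F}_p}
\def\mZ{{\mathbb Z}}
\def\mQ{{\mathbb Q}}
\def\CO{{\mathcal O}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CI{{\mathcal I}}
\def\CN{{\mathcal N}}
\def\CP{{\mathcal P}}
\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}
\def\HH{{\mathsf H}}
\def\tw#1{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}
\def\beginProof{\par{\bf Proof. }}
\def\endProof{\qed\par\smallskip}

\title{On the Adams-Riemann-Roch theorem for arbitrary morphisms
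in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic $p$ we lift the Adams-Riemann-Roch formula for the $p$-th
Adams operation to a canonical complete filtration in the derived category.
This needs no properness, no hypothesis on singularities and no denominators.
We deduce the formula itself for every localizing invariant and every proper
local complete intersection morphism of noetherian Deligne-Mumford stacks with
separated diagonals, tame or wild. A smooth proper tame stack satisfies the
formula only if it is Deligne-Mumford.
\end{abstract}

\section{Introduction}

Let $p$ be a prime number and $Y$ a noetherian $\Fp$-scheme with an ample
invertible sheaf. Let $f:X\to Y$ be a projective local complete intersection
(lci) morphism and let $x\in K_0(X)$. The $p$-th Adams operation is the pullback
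by the absolute Frobenius morphism, so the Adams-Riemann-Roch theorem for this
operation reads
\begin{equation}\label{arr}
F_Y^*f_*(x)=f_*\bigl(\theta^p(L_f)^{-1}\cdot F_X^*(x)\bigr)
\end{equation}
in $K_0(Y)[\frac1p]$. Here $L_f$ is the cotangent complex and $\theta^p$ is the
Bott class. Pink and R\"ossler \cite{PR} proved (\ref{arr}) directly for smooth
$f$. They represent the Bott class of a vector bundle $V$ by the graded bundle
$$\tau(V)=\bigoplus_{n\geqslant0}\tau^n(V):=\Sym(V)/(v^p\mid v\in V).$$
We shall represent the \emph{inverse} Bott class by a graded complex, and obtain
from it two stronger forms of (\ref{arr}). We first fix the terms in which they
are stated.

All stacks are algebraic stacks over $\Fp$. We write $D(X)$ for the
quasi-coherent derived $\infty$-category of $X$, and all functors are derived.
The ring $K_0(X)$ is the Grothendieck ring of perfect complexes. A morphism is
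\emph{concentrated} if it is quasi-compact, quasi-separated and universally of
finite cohomological dimension. Its direct image then satisfies base change and
the projection formula \cite[\S\S2, 4]{HR}. Every finitely presented morphism of
schemes, and every such representable morphism of stacks, is concentrated.

The functors $\tau^n$ have derived functors, which are recalled in Section
\ref{rep}. For a perfect complex $M$ we put
$$\theta_t(M):=\sum_{n\geqslant0}[\tau^n(M)]\,t^n\ \in K_0(X)[[t]].$$
We shall see that $\theta_t(M[-1])=\theta_t(M)^{-1}$. Thus
$\bigoplus_n\tau^n(L_f[-1])$ is a candidate for $\theta^p(L_f)^{-1}$. A
decreasing filtration $\Fil^n$ is called \emph{complete} if $\lim_n\Fil^n=0$.

\begin{theor}\label{thmA}
Let $f:X\to Y$ be any concentrated morphism of finite presentation, and let
$E\in D(X)$ be bounded above. Then $F_Y^*f_*(E)$ carries a natural complete
decreasing filtration, indexed by $n\geqslant0$, with
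$$\Gr^n\,F_Y^*f_*(E)\ \cong\ f_*\bigl(\tau^n(L_f[-1])\otimes F_X^*(E)\bigr).$$
\end{theor}

The theorem applies when neither side of (\ref{arr}) is defined. For instance, if
$A$ is any noetherian local $\Fp$-algebra with residue field $k$, it gives a
spectral sequence from the homology of the $\tau^n(L_{k/A}[-1])$ to
$\Tor^A_*(k,F_*A)$.

The filtration is in general infinite, even for smooth $f$. To pass from it to
(\ref{arr}) one has to sum the series $\theta_t(L_f)^{-1}$ at $t=1$. This
summation can be done at the level of functors, so it is not tied to $K$-theory.

A \emph{localizing invariant} $\HH$ is a functor from small idempotent complete
$\Fp$-linear stable $\infty$-categories to spectra which takes exact sequences
to fibre sequences. We do not assume that it commutes with filtered colimits.
Examples are non-connective $K$-theory, $TC$, $TP$, and $K(-\otimes\Lambda)$ for
any associative $\Fp$-algebra $\Lambda$. Let $D^c(X)\subset D(X)$ be the
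subcategory of compact objects, and put $\HH_*(X):=\pi_*\HH(D^c(X))$. This is a
$K_0(X)$-module. On a noetherian algebraic space or tame stack, the compact
objects are the perfect complexes. On the classifying stack of a finite group
$G$ they are the perfect complexes over the group ring of $G$.

\begin{theor}\label{thmB}
Let $f:X\to Y$ be a proper lci morphism of noetherian Deligne-Mumford stacks with
separated diagonals. There exist $u,b\in K_0(X)[t^{\pm1}]$ and an integer
$\nu\geqslant0$ such that the following holds for every localizing invariant $\HH$.
\begin{description}
\item[(i)] We have $u\cdot\theta_t(L_f)^{-1}=b$, and $u(1)$ acts on $\HH_*(X)$ as
multiplication by $p^\nu$.
\item[(ii)] For all $x\in\HH_*(X)$ we have, in $\HH_*(Y)$,
$$p^\nu\cdot F_Y^*f_*(x)=f_*\bigl(b(1)\cdot F_X^*(x)\bigr).$$
\end{description}
In particular (\ref{arr}) holds in $\HH_*(Y)[\frac1p]$, with
$\theta^p(L_f)^{-1}:=p^{-\nu}b(1)$.
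\end{theor}

Two solutions of (i) satisfy $ub'=u'b$. Hence the operator $p^{-\nu}b(1)$ on
$\HH_*(X)[\frac1p]$ depends only on the class of $L_f$. If $L_f$ is a complex of
vector bundles $V_1\to V_0$, then (i) gives
$b(1)\theta^p(V_0)=u(1)\theta^p(V_1)$, so we recover the usual Bott class. The
morphism $f$ need not be representable, the orders of the stabilizers may be
divisible by $p$, and no completion is taken.

The hypotheses are close to necessary. A morphism of finite Tor-dimension has a
perfect cotangent complex only if it is lci, by Avramov's theorem \cite{Av}.
Moreover, the formula fails for \emph{every} smooth proper tame stack over an
algebraically closed field which is not Deligne-Mumford (Proposition
\ref{sharp}). On the other hand, we do not determine the least possible $\nu$,
and we do not treat the Adams operations $\psi^k$ with $k$ prime to $p$.

The classical proof of (\ref{arr}) factors $f$ through a projective bundle; see
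\cite{FL}, and \cite{So} for higher $K$-groups. Motivic homotopy theory gives
Riemann-Roch theorems for singular schemes and for non-projective morphisms, in
homotopy invariant theories \cite{Na,NN,Kh}. For group actions and stacks, the
closest results that we know are K\"ock's formula in completed equivariant
$K$-theory \cite{K1}, To\"en's theorem with rational coefficients \cite{To}, and
Pappas's formula for tame covers \cite{Pa}. Xu \cite{Xu} used the method of
\cite{PR} to obtain an isomorphism between determinants of cohomology. None of
these works gives a statement in the derived category or for general localizing
invariants. Our method also extends to lci morphisms the answer given in
\cite{PR} to K\"ock's question \cite[Question 5.2]{K2}; see the end of Section
\ref{sum}.

Several ideas are borrowed. The starting point is the computation of
$\Gr(F^*F_*\CO_X)$ in \cite[Prop. 3.2]{PR}, which we carry out in all degrees of
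the Amitsur complex of the relative Frobenius. The passage to arbitrary algebras
follows the construction of derived de Rham and infinitesimal cohomology
\cite{Il,Bh,Mao,An}, and Lemma \ref{conn} is an analogue of Quillen's convergence
theorem \cite{Qu}. In Section \ref{sum} we use Thomason's extension technique
\cite{TT,Th}, Rydh's \'etale d\'evissage \cite{Ry}, and a nilpotence argument of
the kind found in \cite{Ma}.

Section \ref{rep} collects the properties of the derived functors $\tau^n$.
Theorem \ref{thmA} is proved in Section \ref{filt}. In Section \ref{sum} we
replace the infinite filtration by a finite one, and Theorem \ref{thmB} follows
in Section \ref{arrproof}. Section \ref{fail} treats non-reduced stabilizers.

\section{A complex representing $\theta^p(L)^{-1}$}\label{rep}

On finite projective modules over an $\Fp$-algebra, $\tau^n$ is a polynomial
functor of degree $\leqslant n$. It takes finite projective values and commutes
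with base change \cite[\S2]{PR}. A polynomial functor from an additive category
to a stable $\infty$-category extends uniquely to a polynomial functor on the
stable envelope \cite[Th. 2.19]{BGMN}. So $\tau^n$ extends to perfect complexes,
and then by filtered colimits to all complexes. This is the derived functor of
Dold-Puppe and Illusie \cite[I.4]{Il}. It commutes with sifted colimits and with
finite totalizations. By uniqueness it commutes with base change. It is therefore
defined over animated (that is, simplicial commutative) rings and on stacks, and
it preserves perfect complexes.

\begin{lemma}\label{tri}
For a cofibre sequence $M'\to M\to M''$, the complex $\tau^n(M)$ is naturally a
successive extension of the complexes $\tau^{n-i}(M')\otimes\tau^i(M'')$ for
$i=0,\dots,n$, beginning with $\tau^n(M')\to\tau^n(M)$. In particular
$\theta_t(M[-1])=\theta_t(M)^{-1}$ for perfect $M$.
\end{lemma}
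\beginProof
If $M'\to M$ is a split injection of finite projective modules, filter $\tau(M)$
by the powers of the ideal generated by $M'$, as in \cite[\S2]{PR}. The stable
envelope of the additive category of such injections is the category of all
morphisms of perfect complexes. So the filtration and the description of its
quotients extend by the theorem just quoted. For the last assertion use
$M[-1]\to0\to M$.
\endProof

Let $\Sigma^\bullet$ be the cosimplicial vector space for which $\Sigma^m$ is the
kernel of the sum map $\Fp^{m+1}\to\Fp$. Its normalized complex is $\Fp[-1]$.
Hence for a vector bundle $V$ we have
\begin{equation}\label{tot}
\tau^n(V[-1])\cong\Tot\,\tau^n(V\otimes\Sigma^\bullet).
\end{equation}

\section{Proof of the filtered formula}\label{filt}

A filtered object $M$ is a diagram $\cdots\to\Fil^{n+1}M\to\Fil^nM\to\cdots$
indexed by $\mZ$. We write $|M|$ for its colimit, and define $M\tw{i}$ by
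$\Fil^n(M\tw{i})=\Fil^{n-i}M$. The tensor product is given by
$$\Fil^n(M\otimes M')=\colim_{i+j\geqslant n}\Fil^iM\otimes\Fil^jM',$$
and both $|\cdot|$ and $\Gr$ commute with it. An unfiltered object $M$ is given
the filtration equal to $M$ for $n\leqslant0$ and to $0$ for $n>0$. We write
$\pi_j=H^{-j}$. Successive extensions are always finite.

For a morphism $A\to B$ of animated $\Fp$-algebras, let $B':=B\otimes_{A,F}A$ be
the derived Frobenius twist. The relative Frobenius $B'\to B$ is $A$-linear, and
its composite with $B\to B'$ is the absolute Frobenius.

\begin{prop}\label{R}
There is a colimit preserving functor $(A\to B)\mapsto R_{B/A}$ with values in
commutative algebras in filtered complexes, such that naturally
$$\Fil^nR_{B/A}=B'\quad(n\leqslant0),\qquad
\Gr^nR_{B/A}=\tau^n(L_{B/A}[-1])\quad(n\geqslant0).$$
The map $\Fil^0\to\Gr^0=B$ is the relative Frobenius, and the second
identification is $B$-linear.
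\end{prop}
\beginProof
Suppose first that $A=\Fp[x_1,\dots,x_s]$ and $B=A[y_1,\dots,y_r]$. Then $B$ is
free over $B'$. Let $C^m$ be the $(m+1)$-fold tensor power of $B$ over $B'$,
filtered by the powers of the ideal $I_m=\ker(C^m\to B)$. Write $y^{(j)}$ for an
element $y$ placed in the $j$-th factor. Then
$$C^m=B[\xi_{ij}]/(\xi_{ij}^p),\qquad \xi_{ij}=y_i^{(j)}-y_i^{(0)}
\quad(1\leqslant i\leqslant r,\ 1\leqslant j\leqslant m).$$
So $I_m/I_m^2=\Omega_{B/A}\otimes\Sigma^m$, and the canonical map
$\Sym(I_m/I_m^2)\to\Gr C^m$ induces an isomorphism
$\tau(\Omega_{B/A}\otimes\Sigma^m)\cong\Gr C^m$. Put $R_{B/A}:=\Tot C^\bullet$.
This is functorial in the arrow $A\to B$. The two identifications follow from
faithfully flat descent and from (\ref{tot}).

A map of filtered objects which are constant in degrees $\leqslant0$ is an
isomorphism as soon as it is one on $\Fil^0$ and on $\Gr$. With the
Eilenberg-Zilber theorem, this shows that our functor preserves finite
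coproducts. The arrows considered so far are compact projective generators of the
category of all arrows. We extend the functor by sifted colimits, and the
extension preserves all colimits \cite[5.5.8.15]{Lu}. The identifications extend
because their terms commute with sifted colimits.
\endProof

We have $R_{A/A}=A$. Compatibility with pushouts gives
$R_{B\otimes_AA_1/A_1}=R_{B/A}\otimes_AA_1$. If $B\to B_1$ is \'etale, then
$R_{B_1/A}=R_{B/A}\otimes_BB_1$, where $B$ acts through $B\to B'$. If $A\to B$
factors through an \'etale $A$-algebra $A_1$, then $R_{B/A}=R_{B/A_1}$. The last
two facts are checked on $\Fil^0$ and $\Gr$, using that the relative Frobenius of
an \'etale map is an isomorphism. For a morphism $f:X\to Y$ of Deligne-Mumford
stacks, the $R_{B/A}$ therefore glue to a filtered algebra $\CR_{X/Y}$ in $D(X)$,
with $\Gr^n\CR_{X/Y}=F_{X*}\tau^n(L_f[-1])$.

Now let $V$ be a finite-dimensional $\Fp$-vector space and $P=\Sym(V)$. Given
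$A\to B$ and $P\to B$, compatibility with pushouts gives
\begin{equation}\label{S}
R_{B/A\otimes P}=R_{B/A}\otimes_{R_{P/\Fp}}P.
\end{equation}

\begin{lemma}\label{key}
The $R_{B/A}$-module $R_{B/A\otimes P}$ is a successive extension of the modules
$R_{B/A}\otimes\tau^n(V)\tw{n}$ for $n=0,1,\dots$, beginning with the unit map.
This is natural in $A$, $B$ and $V$.
\end{lemma}
\beginProof
By (\ref{S}) we may assume $A=\Fp$ and $B=P$. Consider the cosimplicial filtered
$C^\bullet$-algebra $C^{\bullet+1}$, on whose last factor the cosimplicial
operators do not act. It is split, with limit $C^0=P$. Hence multiplication
identifies $\Tot C^{\bullet+1}$ with $P$ as an $R_{P/\Fp}$-algebra.

Let $M^m_n\subset C^{m+1}$ be the $C^m$-submodule generated by the polynomials of
degree $\leqslant n$ in the last factor. The elements $v^{(m+1)}-v^{(0)}$ for
$v\in V$ define an isomorphism of filtered $C^m$-modules
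$$\bigoplus_iC^m\otimes\tau^i(V)\tw{i}\ \cong\ C^{m+1},$$
under which $M^m_n$ is the sum over $i\leqslant n$. If $v^{(0)}$ is replaced by
$v^{(j)}$ with $j\leqslant m$, these elements change by elements of $C^m$. So the
induced isomorphism $C^m\otimes\tau^n(V)\tw{n}\cong M^m_n/M^m_{n-1}$ does not
change. It is therefore cosimplicial, and we conclude by applying $\Tot$.
\endProof

\begin{lemma}\label{conn}
{\rm(a)} If $B$ is the Koszul algebra on $r$ elements of $A$, then
$\Fil^nR_{B/A}$ is connective for all $n$ and vanishes for $n>r(p-1)$.

{\rm(b)} If $A\to B$ is a surjection of ordinary rings whose kernel is generated
by $r$ elements, then $\pi_j\Fil^nR_{B/A}=0$ for $j<\frac{n}{p-1}-r$.
\end{lemma}
\beginProof
(a) Take $\dim V=r$. By Lemma \ref{key}, $R_{\Fp/P}$ is a successive extension of
the $\tau^n(V)\tw{n}$, which vanish for $n>r(p-1)$. Now use
$R_{B/A}=R_{\Fp/P}\otimes_PA$.

(b) Let $\CE_r$ be the class of filtered complexes of $\Fp$-vector spaces which
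satisfy the asserted vanishing. It is stable under colimits, extensions and
summands, and $\CE_r\otimes\CE_s\subset\CE_{r+s}$. Let $G_j$ be the free animated
$\Fp$-algebra on one generator of degree $j\geqslant1$, and write
$T_j:=R_{G_j/\Fp}=\Fp\oplus\overline T_j$. For any $T_j$-module $M$, the bar
construction gives $M\otimes_{T_j}\Fp$ an exhaustive increasing filtration with
quotients
\begin{equation}\label{bar}
M\otimes(\overline T_j[1])^{\otimes s},\qquad s\geqslant0.
\end{equation}
Since $G_1$ is the Koszul algebra on the element $0$, part (a) gives
$\overline T_1[1]\in\CE_0$. Since $T_{j+1}=\Fp\otimes_{T_j}\Fp$, induction and
(\ref{bar}) give $\overline T_j[1]\in\CE_0$ for all $j$.

Let $K$ be the Koszul algebra on $r$ generators of the kernel. Then
$R_{K/A}\in\CE_r$ by (a). We obtain $B=\pi_0K$ from $K$ by killing the higher
homotopy groups, that is, by a transfinite composition of pushouts along maps
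$G_j\to\Fp$. Each pushout replaces the filtered algebra $R$ by
$R\otimes_{T_j}\Fp$. By (\ref{bar}) this preserves $\CE_r$.
\endProof

\begin{prop}\label{complete}
Let $A\to B$ be a finitely presented morphism of ordinary rings and let
$M\in D(B)$ be bounded above. Then $R_{B/A}\otimes_BM$ is complete.
\end{prop}
\beginProof
Choose $P\to B$ such that $A\otimes P\to B$ is surjective. Put $R=R_{B/A}$ and
$S=R_{B/A\otimes P}$. By Lemma \ref{conn}(b), the connectivity of
$\Fil^nS\otimes_BM$ tends to infinity with $n$. So $S\otimes_BM$ is complete.

Let $N$ be the fibre of $R\to S$, and form its tensor powers over $R$. By Lemma
\ref{key}, $N^{\otimes m}$ is a successive extension of shifts of modules
$R\tw{n}$ with $n\geqslant m$. The cone $R_m$ of $N^{\otimes m}\to R$ is a
successive extension of the $S\otimes_RN^{\otimes j}$ for $j<m$, hence of shifts
and twists of $S$. Thus $R_m\otimes_BM$ is complete.

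For $m\geqslant i$ we have $\Fil^iN^{\otimes m}=|N|^{\otimes m}$. By Lemma
\ref{key} the cone of $B'\to|S|$ is a free $B'$-module, so the map $|N|\to B'$ is
zero. For fixed $i$, the transition maps of the tower
$(\Fil^iN^{\otimes m}\otimes_BM)_m$ are therefore eventually zero. Hence
$R\otimes_BM=\lim_m(R_m\otimes_BM)$, and a limit of complete objects is complete.
\endProof

We can now prove Theorem \ref{thmA}. Suppose first that $Y=\Spec A$. For an
algebraic space $U$ smooth over $X$ put
$$\Psi(U):=\Gamma(U,\CR_{U/Y}\otimes E|_U).$$
This is a sheaf of filtered complexes on the lisse-\'etale site of $X$. It is
$A$-linear through the maps $A=R_{A/A}\to R_{B/A}$. Let $\Psi(X)$ denote its
global sections. By Proposition \ref{complete}, $\Psi(X)$ is a limit of complete
objects, and so it is complete. The projection formula gives
$$\Fil^0\Psi(X)=\Gamma(X,E\otimes_{A,F}A)=F_Y^*f_*(E).$$
Moreover $\Gr^n\Psi(U)=\Gamma(U,\tau^n(L_{U/Y}[-1])\otimes F_X^*E)$.

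We claim that the global sections of this sheaf do not change when $L_{U/Y}$ is
replaced by $L_f|_U$. The argument is that of \cite[Th. 3.1]{BMS}. Apply Lemma
\ref{tri} to the shift of the sequence $L_f|_U\to L_{U/Y}\to\Omega_{U/X}$. It
then suffices to show, for $G\in D(X)$ and $i\geqslant1$, that the sheaf
$$U\mapsto\Gamma\bigl(U,G\otimes\tau^i(\Omega_{U/X}[-1])\bigr)$$
has vanishing global sections. Let $U_\bullet$ be the \v Cech nerve of a smooth
covering of $X$, and put $U_{l,m}=U_l\times_XU_m$. By descent, the global
sections are
$$\Tot_l\Tot_m\Gamma\bigl(U_{l,m},G\otimes\tau^i(\Omega_{U_{l,m}/U_m}[-1])\bigr).$$
For fixed $m$, the covering $U_{0,m}\to U_m$ has a section. So the totalization
over $l$ is $\Gamma(U_m,G\otimes\tau^i(0))=0$. Exchanging the totalizations
proves the claim, and with it the theorem for affine $Y$.

In general we apply this construction over all affine schemes smooth over $Y$.
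The base change maps are isomorphisms on $\Fil^0$ and on $\Gr$, because $f$ is
concentrated. Hence the filtrations descend to $D(Y)$. The result is complete,
since it is complete on every chart. \qed

\section{Summation of the series}\label{sum}

In this section $X$ and $Y$ are quasi-compact Deligne-Mumford stacks with
quasi-compact and separated diagonals. The morphism $f:X\to Y$ is lci, but need
not be proper. We use the notation of \cite{PR} for the diagram
$$\xymatrix{
X \ar[r]^{F}\ar[dr]_{f} & X'\ar[r]^{J}\ar[d]^{f'} & X\ar[d]^f\\
 & Y\ar[r]^{F_Y} & Y}$$
in which the square is cartesian and $JF=F_X$. The horizontal morphisms are
affine, as one sees on \'etale charts. The square is also Tor-independent.
Indeed, let $B=A[y]/(s_1,\dots,s_r)$ with $(s_i)$ Koszul-regular. The base change
of $B'$ along the faithfully flat map $A[y]'\to A[y]$ is the Koszul algebra on
$s_1^p,\dots,s_r^p$, which is discrete. So $\CR:=\CR_{X/Y}$ is a filtration of
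$J_*\CO_{X'}$, and for an $\CR$-module $Q$ we may regard $|Q|$ and $\Fil^nQ$ as
complexes on $X'$.

Throughout, $U\to X$ denotes a representable, \'etale, separated and
quasi-compact morphism. We use the following theorem of Hall and Rydh
\cite[Th. A and \S4]{HR}: compact objects of $D(U)$ are perfect, and for every
closed $Z\subset U$ with quasi-compact complement, the complexes supported on $Z$
are generated by compact objects of $D(U)$ supported on $Z$. Consider the
categories
$$\CI(U)\subset\CC(U)\subset\CP(U)$$
of filtered $\CR$-modules on $U$ defined as follows.
\begin{itemize}
\item $\CP(U)$ consists of the dualizable modules.
\item $\CC(U)$ consists of the compact modules. It is the thick subcategory
generated by the $\CR\otimes C\tw{n}$ with $C\in D^c(U)$ and $n\in\mZ$.
\item $\CI(U)$ consists of the compact modules $Q$ which are \emph{bounded},
meaning that $\Fil^nQ=0$ for $n\gg0$.
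\end{itemize}
On an affine chart, a dualizable module lies in the thick subcategory generated
by the $\CR\tw{n}$. So its tensor product with a bounded module is bounded. It
follows that $\CI(U)$, like $\CC(U)$, is a thick tensor ideal of $\CP(U)$. The
Grothendieck groups of these categories are $\mZ[t^{\pm1}]$-modules, where $t$
acts by $\tw{1}$.

We look for an object of $\CI(X)$ whose class becomes a power of $p$ at $t=1$.
Lemma \ref{key} will provide such objects locally. The next two lemmata serve to
glue them. In both, $\CA(U)$ denotes one of $D^c(U)$, $D^c(U\times_XX')$,
$\CC(U)$ and $\CI(U)$, and a subscript indicates a support condition. We call a
functor \emph{dense} if every object of its target is a summand of an object in
its image.

\begin{lemma}\label{loc}
Let $j:U_0\to U$ be a quasi-compact open immersion with complement $Z$.

{\rm(a)} The functor $\CA(U)/\CA_Z(U)\to\CA(U_0)$ is fully faithful. It is dense
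if $\CA\neq\CI$.

{\rm(b)} Let $W\to U$ be representable, \'etale, separated and quasi-compact, and
an isomorphism over $Z_{\rm red}$. Then
$\CA(U)=\CA(U_0)\times_{\CA(W\times_UU_0)}\CA(W)$. In particular
$\CA_Z(U)=\CA_Z(W)$.
\end{lemma}
\beginProof
(a) The fibre of $\CO_U\to j_*\CO_{U_0}$ is a filtered colimit of perfect
complexes supported on $Z$. So for $Q\in\CA(U)$ the fibre of $Q\to j_*j^*Q$ is a
filtered colimit of objects of $\CA_Z(U)$, while $j_*j^*Q$ is right orthogonal to
$\CA_Z(U)$. Hence the morphisms from $Q_1$ to $Q$ in the quotient category are
given by $\Hom(Q_1,j_*j^*Q)=\Hom(j^*Q_1,j^*Q)$. Density holds because compact
generators restrict to compact generators.

(b) The corresponding statement for all modules holds by \'etale descent. The
restriction functors preserve compact objects, because their right adjoints
preserve sums. Conversely, an object with compact restrictions is compact, since
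its mapping spectra are finite limits of theirs. Boundedness is a local
condition.
\endProof

We recall a construction from \cite{Ry}. Choose an \'etale surjection $T\to X$
with $T$ affine. Let $m\geqslant1$ bound the number of points in its geometric
fibres. Let $T_d$ be the complement of the diagonals in the $d$-fold fibre
product of $T$ over $X$. It is \'etale, separated and quasi-compact over $T$,
hence a quasi-affine scheme. The images $X_d$ of the $T_d$ form a chain of
quasi-compact open substacks
$$X=X_1\supset X_2\supset\dots\supset X_{m+1}=\emptyset.$$
The stack $W_d:=[T_d/\mathfrak S_d]$ parametrizes subsets with $d$ elements in
the fibres of $T\to X$. So $W_d\to X_d$ is representable, \'etale and separated,
and it is an isomorphism over $Z_d:=(X_d\setminus X_{d+1})_{\rm red}$.

\begin{lemma}\label{nil}
Suppose that $\CA\neq\CI$ and that $U$ lies over $X_d$. Let $z$ be an element of
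the ring $K_0(U)$, $K_0(U\times_XX')$ or $K_0\CP(U)$, according to the choice of
$\CA$. If $z$ vanishes over $W_i$ for all $i\geqslant d$, then $z^m$ annihilates
$\pi_*\HH(\CA(U))$ for every localizing invariant $\HH$.
\end{lemma}
\beginProof
Put $U_i=U\times_XX_i$. Lemma \ref{loc} gives fibre sequences
$$\HH(\CA_{Z_i}(U\times_XW_i))\to\HH(\CA(U_i))\to\HH(\CA(U_{i+1})),$$
whose long exact sequences are compatible with $z$. For $i\geqslant d$, the
element $z$ annihilates the homotopy groups of the left hand term. Now use
descending induction on $i$.
\endProof

\begin{lemma}\label{local}
There is a polynomial $a\in\mZ[t]$, with $a(1)$ a power of $p$, such that the
following holds for every $d$.

{\rm(a)} There are a bounded module $\CS\in\CP(W_d)$ and a class
$\gamma\in K_0\CC(W_d)$ with $[\CS]\cdot\gamma=a$ in $K_0\CP(W_d)$.

{\rm(b)} For every quasi-compact open $W\subset W_d$, the functor
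$\CI(W_d)\to\CI(W)$ is dense.
\end{lemma}
\beginProof
(a) Put $G=\mathfrak S_d$. As $T_d$ is quasi-affine, there is a
finite-dimensional $G$-stable $\Fp$-subspace $V\subset\CO(T_d)$ whose
differentials generate $\Omega_{T_d/Y}$. Put $P=\Sym(V)$. By naturality, the
algebras (\ref{S}) on the charts of $T_d$ descend to an $\CR$-algebra $\CS$ on
$W_d$. By Lemma \ref{key} it is a successive extension of the
$\CR\otimes\tau^n(V)\tw{n}$, where representations of $G$ are regarded as vector
bundles on $W_d$. So $\CS$ is dualizable, of class $\theta_t(V)$. The morphism
$T_d\to Y\times\Spec P$ is unramified and lci. Locally it is therefore a
Koszul-regular immersion followed by an \'etale morphism. By Lemma \ref{conn}(a),
$\CS$ is bounded.

Put $\phi(x)=1+x+\dots+x^{p-1}$, and let $l$ be the prime-to-$p$ part of $m!$.
Then $\phi(x)$ divides $\phi(x^l)$ in $\mZ[x]$. Hence, with $r=\dim V$, the
expression
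$$\prod_{i=1}^r\phi(t^lx_i^l)/\phi(tx_i)$$
is an integral polynomial in $t$ and the elementary symmetric functions of the
$x_i$. Substitute the exterior powers of $V$ for these functions. We obtain a
polynomial $c$ over the Grothendieck ring of finite $\Fp[G]$-modules, and
$$\theta_t(V)\cdot c=\phi(t^l)^r.$$
Indeed, this can be checked on Brauer characters, and the eigenvalues of a
$p$-regular element of $G$ are $l$-th roots of unity.

The cokernel of the Cartan map of $\Fp[G]$ is annihilated by the order of a
$p$-Sylow subgroup \cite[Th. 35]{Se}. So if $p^s$ is the $p$-part of $m!$, the
coefficients of $p^sc$ are classes of virtual projective modules. Projective
modules pull back to compact objects under the representable morphism
$W_d\to BG$. Thus $p^sc$ comes from $K_0\CC(W_d)$. We may take
$a=p^s\phi(t^l)^n$, where $n$ is the largest of the dimensions $r$, and let
$\gamma$ be a lift of $p^sc\,\phi(t^l)^{n-r}$.

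(b) Let $\CN$ be the fibre of $\CR\to\CS$. We have a cofibre sequence
$\CS^\vee\to\CR\to\CN^\vee$. The module $(\CN^\vee)^{\otimes j}$ is a successive
extension of modules $\CR\otimes M\tw{-n}$ with $M$ perfect and $n\geqslant j$.
Let $Q\in\CI(W)$. As $Q$ is bounded, for each $i$ we have
$\Fil^i(Q\otimes_\CR(\CN^\vee)^{\otimes j})=0$ when $j$ is large. So the colimit
of the $Q\otimes_\CR(\CN^\vee)^{\otimes j}$ vanishes. As $Q$ is compact, the map
$Q\to Q\otimes_\CR(\CN^\vee)^{\otimes j}$ is zero for some $j$. Then $Q$ is a
summand of its fibre, which is a successive extension of objects of
$\CS^\vee\otimes_\CR\CC(W)$.

Being an $\CS$-module, $\CS^\vee$ is a summand of $\CS\otimes_\CR\CS^\vee$. Hence
$\CI(W)$ is the thick subcategory generated by $\CS\otimes_\CR\CC(W)$. Since
$\CS\otimes_\CR\CC(W_d)\subset\CI(W_d)$, the assertion follows from Lemma
\ref{loc}(a).
\endProof

\begin{prop}\label{glue}
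There are a class $\alpha\in K_0\CI(X)$ and an integer $e\geqslant1$ such that the
image of $\alpha$ in $K_0\CP(W_i)$ is $a^e$ for every $i$.
\end{prop}
\beginProof
By descending induction on $d$, we construct a class in $K_0\CI(X_d)$ with this
property for all $i\geqslant d$. For $d=m+1$ there is nothing to do. Suppose that
$\alpha$ and $e$ have been found over $X_{d+1}$, and put
$W=W_d\times_XX_{d+1}$. The expression
\begin{equation}\label{power}
a^{em}-(a^e-\alpha)^m
\end{equation}
is a polynomial in $\alpha$ without constant term. So it defines a class in
$K_0\CI(X_{d+1})$. We replace $\alpha$ by this class and $e$ by $em$. The
induction hypothesis is preserved, and by Lemma \ref{nil} the class $\alpha$ now
acts on $K_0\CC(W)$ as multiplication by $a^e$.

Let $\CS$ and $\gamma$ be as in Lemma \ref{local}. Tensoring with $\CS$ maps
$\CC$ to $\CI$, so $\beta:=[\CS]\cdot a^e\gamma$ is a class in $K_0\CI(W_d)$. In
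$K_0\CI(W)$ we have
$$a\alpha=[\CS]\cdot(\gamma\alpha)=[\CS]\cdot a^e\gamma=\beta.$$
Choose $Q_1\in\CI(X_{d+1})$ of class $a\alpha$. By Lemmata \ref{loc}(a) and
\ref{local}(b), $\CI(W_d)/\CI_{Z_d}(W_d)$ is a dense stable subcategory of
$\CI(W)$. By \cite[Th. 2.1 and Cor. 2.3]{Th}, the Grothendieck group of such a
subcategory injects into that of the ambient category, and the subcategory
contains every object whose class lies in the image. Hence $Q_1|_W$ extends to
an object $Q_2\in\CI(W_d)$. After adding an object supported on $Z_d$, we may
assume that $[Q_2]=\beta$. By Lemma \ref{loc}(b), $Q_1$ and $Q_2$ glue to an
object of $\CI(X_d)$. Its class in $K_0\CP(W_i)$ is $a^{e+1}$ for all
$i\geqslant d$.
\endProof

\begin{prop}\label{finite}
There are a perfect complex $M$ on $X'$, perfect complexes $B_n$ on $X$, almost
all zero, and an integer $\nu\geqslant0$ with the following properties.
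\begin{description}
\item[(a)] $M$ is a successive extension of the $F_*B_n$.
\item[(b)] For every localizing invariant $\HH$, the class $[M]$ acts on
$\HH_*(X')$ as $p^\nu$, and $F^*[M]$ acts on $\HH_*(X)$ as $p^\nu$.
\item[(c)] We have $\sum_n[B_n]t^n=u\cdot\theta_t(L_f)^{-1}$ for some
$u\in K_0(X)[t^{\pm1}]$ with $u(1)=F^*[M]$.
\end{description}
\end{prop}
\beginProof
Take $\alpha$ and $e$ from Proposition \ref{glue}. Let $Q\in\CI(X)$ have the class
(\ref{power}), and put $M=|Q|$ and $p^\nu=a(1)^{em}$. The complex $M$ is perfect,
we have $\Fil^nQ=M$ for $n\ll0$, and the $\Gr^0\CR$-module $\Gr^nQ$ corresponds to
a perfect complex $B_n$ on $X$. Indeed, these statements hold for the generators
$\CR\otimes C\tw{i}$ of $\CC(X)$, because $L_f$ is perfect. As a complex on $X'$
we have $\Gr^nQ=F_*B_n$. Since $Q$ is bounded, this proves (a).

The functor $|\cdot|$ is monoidal and sends $t$ to $1$. So $[M]=p^\nu-z^m$, where
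$z\in K_0(X')$ vanishes over every $W_i$. The same holds for $F^*z$. Thus (b)
follows from Lemma \ref{nil}.

Let $\overline Q$ be the base change of $Q$ along the map $\CR\to\Gr^0\CR$, which
is given on charts by $R_{B/A}\to R_{B/B}=B$. We regard $\overline Q$ as a
filtered complex on $X$, with $|\overline Q|=F^*M$. Its filtration is finite with
perfect quotients, as one again checks on generators. Put
$u=\sum_n[\Gr^n\overline Q]t^n$, so that $u(1)=F^*[M]$.

Now $\Lambda:=\Gr\CR$ is a graded algebra on $X$ with $\Lambda^0=\CO_X$. By Lemma
\ref{tri}, its Poincar\'e series $[\Lambda]:=\sum_n[\Lambda^n]t^n$ is
$\theta_t(L_f)^{-1}$. We claim that
$$[N]=[N\otimes_\Lambda\CO_X]\cdot[\Lambda]$$
for every graded $\Lambda$-module $N$ whose components are perfect and vanish in
low degrees. This is clear for induced modules. If $N$ begins in degree $n$, the
cone of $\Lambda\otimes N^n\tw{n}\to N$ is a module of the same kind which
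vanishes in degrees $\leqslant n$. Repeating this step proves the claim modulo
every power of $t$. Taking $N=\Gr Q$ gives (c).
\endProof

{\bf Remark.} Suppose that $X$ is an algebraic space, or more generally tame.
Then $\CO_X$ and $\CO_{X'}$ are compact, and (b) gives $[M]=p^\nu$ in $K_0(X')$.
By (a) and (c) we obtain
$$F_*\bigl(\theta^p(L_f)^{-1}\bigr)=[\CO_{X'}]$$
after inverting $p$, in the Grothendieck group of the thick subcategory generated
by the perfect complexes on $X'$ and the direct images of those on $X$. For
smooth $f$ this group is $K_0(X')$, and the identity is the one proposed in
\cite[Question 5.2]{K2}.

\section{Proof of the Adams-Riemann-Roch formula}\label{arrproof}

We keep the notation of Section \ref{sum}, and assume in addition that $X$ and
$Y$ are noetherian and that $f$ is proper. As $f$ may be wild, it need not be
concentrated. The following lemma replaces that property.

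\begin{lemma}\label{push}
The functors $f_*$ and $f'_*$ preserve compact objects. For $E\in D^c(X)$ the base
change map $F_Y^*f_*(E)\to f'_*J^*(E)$ is an isomorphism.
\end{lemma}
\beginProof
The dual of a compact object $E$ is compact, being a summand of
$E^\vee\otimes E\otimes E^\vee$. For $C\in D^c(Y)$ we have
$\Hom(C,f_*(E\otimes-))=\Hom(f^*C\otimes E^\vee,-)$. Hence $f_*(E\otimes-)$
preserves sums. The projection formula
\begin{equation}\label{proj}
f_*(E)\otimes N\cong f_*(E\otimes f^*N)
\end{equation}
holds for perfect $N$, and therefore for all $N\in D(Y)$. Taking $N=F_{Y*}\CO_Y$
gives the base change isomorphism, because $F_Y$ is affine and
$f^*F_{Y*}\CO_Y=J_*\CO_{X'}$.

To see that $f_*(E)$ is perfect we may assume that $Y$ is affine. Its cohomology
modules are finitely generated because $f$ is proper \cite{Ol}. They vanish in
large degrees because $E^\vee$ is compact \cite[\S4]{HR}. As $f$ has finite
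Tor-dimension, (\ref{proj}) shows that $f_*(E)\otimes N$ is bounded below,
uniformly for all modules $N$. So $f_*(E)$ is perfect.

For general $Y$, (\ref{proj}) now gives
$\Hom(f_*(E)^\vee,N)=\Hom(E^\vee,f^*N)$. Thus $f_*(E)^\vee$ is compact, and so is
$f_*(E)$. Finally, $J$ is affine, so the $J^*(E)$ generate $D^c(X')$ as a thick
subcategory. The assertion about $f'_*$ follows by base change.
\endProof

{\bf Remark.} The additional assumptions of this section serve only to show that
$f_*$ preserves compact objects. Theorem \ref{thmB} holds for any $f$ as in
Section \ref{sum} with this property.

We turn to Theorem \ref{thmB}. Take $M$, $B_n$, $\nu$ and $u$ from Proposition
\ref{finite}, and put $b=\sum_n[B_n]t^n$. Assertion (i) is contained in parts (b)
and (c) of that proposition. For $G\in D(X')$ consider the exact functor
$$\Phi_G:D^c(X)\to D(Y),\qquad E\mapsto f'_*(G\otimes J^*E).$$
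The projection formula for the affine morphism $F$ gives
\begin{equation}\label{phi}
\Phi_{F_*B_n}(E)\cong f_*(B_n\otimes F_X^*E).
\end{equation}
By Lemma \ref{push}, the functors $\Phi_{F_*B_n}$ take values in $D^c(Y)$, and
hence so do their extensions. For $x\in\HH_*(X)$ we compute
\begin{eqnarray*}
p^\nu\cdot F_Y^*f_*(x)
&=& f'_*\bigl(p^\nu\cdot J^*(x)\bigr)\\
&=& \Phi_M(x)\\
&=& \sum\nolimits_n\Phi_{F_*B_n}(x)\\
&=& f_*\bigl(b(1)\cdot F_X^*(x)\bigr).
\end{eqnarray*}
The first step is the base change isomorphism of Lemma \ref{push}, and the second
is Proposition \ref{finite}(b). The third follows from Proposition
\ref{finite}(a), since a localizing invariant is additive on cofibre sequences of
exact functors. The last is (\ref{phi}). This proves (ii). \qed

\section{Stacks with non-reduced stabilizers}\label{fail}

Recall from \cite{AOV} that a stack with finite inertia is tame if its
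stabilizers are linearly reductive. Over an algebraically closed field, the
identity component of such a stabilizer is diagonalizable. Theorem \ref{thmA}
applies to these stacks, but the summation does not.

\begin{prop}\label{sharp}
Let $X$ be a smooth proper tame stack over an algebraically closed field $k$ of
characteristic $p$, with structure morphism $f$. There exists
$c\in K_0(X)\otimes\mQ$ such that
$$F_{\Spec k}^*f_*(x)=f_*(c\cdot F_X^*(x))\quad\text{for all }x\in K_0(X)$$
if and only if $X$ is Deligne-Mumford.
\end{prop}
\beginProof
One implication is Theorem \ref{thmB}. Suppose that $X$ is not Deligne-Mumford.
Then some closed point has a stabilizer $G$ with $G^0\neq1$. Let $\chi$ be a
character of $G^0$ of order $p$, and let $i:BG^0\to X$ be the natural finite
morphism. As $X$ is smooth, $K_0(X)$ is the Grothendieck group of coherent
sheaves. Put $x=i_*(1-\chi)$. Then $f_*(x)=1$, so it suffices to prove that
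$F_X^*(x)=0$.

The morphism $F_X$ is flat. Hence $F_X^*(x)$ is the direct image of the class
$(1-\chi')[\CO_Z]$, where $Z=BG^0\times_{X,F_X}X$ and $\chi'$ is the pullback of
$\chi$. The reduction of $F_X^{-1}(BG)$ is $BG$, and $BG^0\to BG$ is \'etale. So
$Z_{\rm red}=BG^0$, and it projects to $BG^0$ by the absolute Frobenius. Thus
$\chi'$ restricts to $\chi^p=1$ on $Z_{\rm red}$. Since $[\CO_Z]$ is a sum of
classes of coherent sheaves on $Z_{\rm red}$, we get $(1-\chi')[\CO_Z]=0$.
\endProof

{\bf Remark.} The hypothesis on the target cannot be weakened to tameness either.
The morphism $f:\Spec\Fp\to B\mu_p$ is finite, flat and lci. The image of $f_*$
on $K_0$ consists of the multiples of the regular representation, whereas the
Frobenius pullback of $f_*(1)$ is $p$ times the trivial one.

\end{document}
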